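\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\lasdim}{\operatorname{\ell-asdim}}
\newcommand{\ldim}{\operatorname{\ell-dim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\title{Bounded geometry and exact dimension\\ in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract:} By a theorem of Dahmani and Yaman, a relatively hyperbolic group acts geometrically finitely on a hyperbolic space of bounded geometry exactly when its parabolic subgroups are virtually nilpotent. We find the least asymptotic dimension of such a space, and we show that the asymptotic dimension of the group is the top degree of its cohomology with group ring coefficients.

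For arbitrary parabolic subgroups, we compute the asymptotic dimension of the cusped space. We also compute that of the group, except in one borderline case where two consecutive values remain possible.\par}

\section{Introduction}

Relatively hyperbolic groups go back to M.~Gromov \cite{G1}, and are modelled on fundamental groups of cusped negatively curved manifolds. Two objects govern much of their geometry: the parabolic subgroups and the boundary. We study here how they determine the dimension.

Throughout, $\Gamma$ is a finitely generated group, hyperbolic relative to a non-empty family $\cG$ of infinite, finitely generated, proper subgroups. As in \cite{DY}, an \emph{associated space} is a proper geodesic hyperbolic space with a proper isometric action of $\Gamma$ that is cocompact outside an invariant family of disjoint horoballs, whose stabilisers are the elements of $\cG$. All associated spaces have the same boundary $Z$, up to homeomorphism \cite{Bow}. The basic example is \emph{Bowditch's space} $X$, made by gluing horoballs to a Cayley graph.

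A space has \emph{bounded geometry} if the number of unit balls needed to cover a ball of radius $R$, and the number of balls of radius $1/R$ needed to cover a unit ball, are bounded in terms of $R$. F.~Dahmani and A.~Yaman \cite{DY} proved that some associated space has bounded geometry if and only if the elements of $\cG$ are virtually nilpotent. They then used the Bonk--Schramm embedding \cite{BS} to conclude that the asymptotic dimension $\asdim\Gamma$ is finite. The dimension given by this embedding depends on a doubling constant. We obtain the exact values. Put
\[ q(\Gamma)=\sup\{j : H^j(\Gamma;\Z\Gamma)\neq 0\}. \]

\begin{theo}\label{main}
Assume that the elements of $\cG$ are virtually nilpotent. Let $h$ be their largest Hirsch length, and let $n=\max\{\dim Z,h\}+1$.
\begin{enumerate}
\item There is an associated space of bounded geometry that has asymptotic dimension $n$ and embeds quasi-isometrically in a product of $n$ trivalent trees. No associated space has smaller asymptotic dimension, or embeds quasi-isometrically in a product of fewer trees.
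\item One has $\asdim\Gamma=q(\Gamma)$. In particular, if $\Gamma$ is virtually torsion-free, $\asdim \Gamma$ is its virtual cohomological dimension.
\end{enumerate}
\end{theo}

For instance, the fundamental group of a complete non-compact $n$-manifold of finite volume and pinched negative curvature has asymptotic dimension $n-1$.

Most of this does not depend on nilpotency. Write $\lasdim$ for the linearly controlled asymptotic dimension, and $\ldim Z$ for the capacity dimension of $Z$ in a visual metric from $X$. The definitions are recalled in Section~2. Put
\[ m=\max_{P\in\cG}\asdim P,\qquad \ell=\max_{P\in\cG}\lasdim P. \]

\begin{theo}\label{group}
If $m\neq\dim Z$, then $\asdim\Gamma=\max\{m,\dim Z+1\}$. If $m=\dim Z$, then $\asdim\Gamma$ is $m$ or $m+1$.
\end{theo}

\begin{theo}\label{space}
Bowditch's space satisfies $\asdim X=\ldim Z+1=\max\{\dim Z,\ell\}+1$. When finite, this is also the least number of trees in whose product $X$ embeds quasi-isometrically.
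\end{theo}

Both values in the second case of Theorem~\ref{group} occur for each $m\geq1$. The group of a cusped hyperbolic $(m+1)$-manifold gives $m$. Its free product with the group of a closed hyperbolic $(m+1)$-manifold, relative to the same cusp groups, gives $m+1$. Thus $m$ and $\dim Z$ alone cannot decide this case. Cohomology decides it when the parabolic subgroups have an $E\mathcal Z$-structure (see Section~5), as virtually nilpotent, hyperbolic and CAT(0) groups do.

\begin{theo}\label{cohom}
Assume that each element of $\cG$ has an $E\mathcal Z$-structure and a cocompact classifying space for proper actions. Then $\asdim\Gamma=\max\{m,q(\Gamma)\}$.
\end{theo}

We do not know whether the $E\mathcal Z$-structures can be dispensed with. Without them, the case $m=\dim Z$ is determined here only up to one.

\medskip

The model for these results is the formula $\asdim G=\dim\partial G+1$ of S.~Buyalo and N.~Lebedeva \cite{BL} for hyperbolic groups. In the relative case, D.~Osin \cite{O} proved that $\asdim\Gamma$ is finite when $m$ is, and D.~Hume \cite{H} proved the analogue for $\lasdim$. The closest work that we know is that of J.~Mackay and A.~Sisto \cite{MS}. They showed that
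\[ \max\{\asdim\Gamma,\ell\}\leq\asdim X\leq\max\{\asdim\Gamma,\ell+1\}, \]
and that $X$ embeds in a product of $\max\{\asdim\Gamma,\ell+1\}+1$ trees. These bounds involve $\asdim\Gamma$, which was not known. In the setting of Theorem~\ref{main}, this number of trees is one more than necessary unless $\asdim \Gamma\leq h$ and $\dim Z>h$, a case that Theorem~\ref{group} rules out.

\medskip

For the upper bounds, we look back from each point, over a long fixed distance, along a geodesic to the base point. If we land near the orbit of $\Gamma$, we colour the point using a translate of a cover of the boundary. Different translates are used at very different scales, an idea taken from \cite{BL}. If we land deep in a horoball, we colour the point using the parabolic subgroup. A monochromatic set of the first kind cannot connect two horoballs, and this is why the dimensions combine by a maximum and not by a sum. For Theorem~\ref{cohom} we apply the same argument to a larger boundary, constructed by Dahmani \cite{D} for torsion-free groups. We bound its dimension by pushing it into the group, in the spirit of Bestvina and Mess \cite{BM}.

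\section{Preliminaries}

An \emph{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. An \emph{$(n,r,b)$-colouring} of a metric space $Y$ is a map $Y\to\{0,\dots,n\}$ for which every monochromatic $r$-chain has diameter at most $b$. Then $\asdim Y\leq n$ if and only if such a colouring exists for every $r$, with some $b=b(r)$. The bound is \emph{uniform} over a family of spaces if one function $b$ serves for all. Requiring $b\leq Cr$ for large $r$ defines $\lasdim$, and requiring it for small $r$ defines $\ldim$. A compact metric space has dimension at most $n$ if, for every $\epsilon>0$, it has an $(n,\eta,\epsilon)$-colouring for some $\eta>0$. We write $\cN_r$ for closed $r$-neighbourhoods, and give products the sum metric.

The union theorems of Bell and Dranishnikov \cite{BD} take the following form.

\begin{lemma}\label{union}
Let $Y=A\cup A'$. An $(n,r,b)$-colouring of $A\setminus A'$ and an $(n,b+2r,b')$-colouring of $A'$ form an $(n,r,b'+2b+2r)$-colouring of $Y$. Consequently $\asdim Y\leq n$ in each of the following cases, with a function $b$ depending only on the data.
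\begin{enumerate}
\item $Y$ is a finite union of sets of asymptotic dimension at most $n$.
\item $Y=\bigcup A_i$ with $\asdim A_i\leq n$ uniformly, and for each $r$ there is $Y_r\subset Y$ with $\asdim Y_r\leq n$ such that the sets $A_i\setminus Y_r$ are more than $r$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of a monochromatic $r$-chain that lie in $A'$ form a $(b+2r)$-chain. If there are any, every other point of the chain is within $b+r$ of one of them. For 2, take $A'=Y_r$.
\end{proof}

We use two classical facts on a non-empty compact metric space $K$. The first is that $\dim(K\times[0,1])=\dim K+1$. The second is a case of Ostrand's theorem \cite{Os}.

\begin{theo}\label{ostrand}
If $\dim K\leq k$ and $\epsilon>0$, there are $k+2$ finite families of subsets of diameter at most $\epsilon$, such that distinct members of one family are at positive distance, and every point is covered by at least two of the families.
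\end{theo}

We now describe $X$. Choose representatives of the conjugacy classes in $\cG$, and a finite generating set of $\Gamma$ containing generators of each. The letter $Q$ always denotes a left coset of a representative, and $d_Q$ its word metric. To each edge of the Cayley graph of $Q$, glue a strip $[0,1]\times[1,\infty)$ of the upper half plane, the strips being identified along their vertical sides. This gives a horoball $\cH_Q$, centred at a point $p_Q\in Z$. We write $(z,s)$ for the point at distance $s$ above $z\in Q$. Let $V$ consist of $\Gamma$ and of the points $(z,s)$ with $s$ an integer. It is discrete and $1$-dense in $X$.

Distances and Gromov products are taken in $X$, even between elements of $\Gamma$. This does not change $\asdim\Gamma$ or $\asdim P$, as the action is proper. The \emph{depth} of $x$ is $d(x,\Gamma)$. Two points of depth greater than $D\geq1$ that are at most $2D-1$ apart lie in the same horoball. Let $o$ be the identity and $t(x)=d(o,x)$. For each $\xi\in V\cup Z$, fix a geodesic $\gamma_\xi$ from $o$ to $\xi$. Choose $\delta$ so that triangles are $\delta$-thin and the four point inequality holds with constant $\delta$.

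For $\xi\in(\Gamma\cup Z)\setminus\{p_Q\}$, let $\pi_Q(\xi)$ be a point of $Q$ closest to the last point in $\cH_Q$ of a geodesic from $p_Q$ to $\xi$. Put $e_Q=\pi_Q(o)$, $t_Q=t(e_Q)$, and $|z|=\max\{1,d_Q(e_Q,z)\}$ for $z\in Q$. The following standard facts hold for a large constant $c$, which we also take to absorb the usual errors in the fellow travelling of rays (see \cite{Bow,GM,MS}).

\begin{itemize}
\item[(H1)] In $\cH_Q$, the distance from $(z,s)$ to $(z',s')$ is within $c$ of $2\max\{s,s',\log d_Q(z,z')\}-s-s'$.
\item[(H2)] A geodesic issued from $o$ that meets $\cH_Q$ passes within $c$ of $e_Q$.
\item[(H3)] Up to an error $c$ in $d_Q$, the maps $\pi_Q$ are equivariant, are locally constant, and restrict to the identity of $Q$. They are coarsely Lipschitz on $\Gamma$. Moreover $|\pi_Q(\xi)|\to\infty$ if and only if $\xi\to p_Q$.
\item[(H4)] Let $\xi\in Z$, $u=t-t_Q$ and $r=\log|\pi_Q(\xi)|$, with $r=\infty$ if $\xi=p_Q$. If $\gamma_\xi(t)$ lies in $\cH_Q$ at depth greater than $c$, then $0\leq u\leq2r$. This point is then within $c$ of $(e_Q,u)$ if $u\leq r$, and within $c$ of $(\pi_Q(\xi),2r-u)$ if $u\geq r$.
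\item[(H5)] For each $Q$ there is $c_Q$ such that, if $\xi\in\Gamma\cup Z$ and $\gamma_\xi$ passes within $c$ of $g\in\Gamma$ with $t(g)\geq c_Q$, then $\xi\neq p_Q$ and $d(\pi_Q(\xi),\pi_Q(g))\leq c_Q$.
\end{itemize}
For (H5), note that the ray from $o$ to $p_Q$ is far from $g$, so that by thinness a geodesic from $p_Q$ to $\xi$ passes near $g$.

Given $\Lambda>0$ and $y\in V$ with $t(y)\geq\Lambda$, put $y^*=\gamma_y(t(y)-\Lambda)$.

\begin{lemma}\label{back}
If $(y|z)_{y^*}>\delta$, then $d(y^*,z^*)\leq|t(y)-t(z)|+\delta$. In particular, if $d(y,z)\leq R<\Lambda-\delta$, then $d(y^*,z^*)\leq R+\delta$.
\end{lemma}

\begin{proof}
Since $(o|y)_{y^*}=0$, the four point inequality gives $(o|z)_{y^*}\leq\delta$. Hence
\[ (y|z)_o=t(y^*)+(y|z)_{y^*}-(o|z)_{y^*}\geq t(y^*), \]
and $y^*$ is within $\delta$ of $\gamma_z(t(y^*))$. For the last assertion, use $(y|z)_{y^*}\geq\Lambda-d(y,z)$.
\end{proof}

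\section{Covers for boundaries and colourings for groups}

Let $W$ be $\Gamma$ or $V$. Let $(\overline W,\rho)$ be a compact metric space containing $W$ as a discrete dense subset, with boundary $B=\overline W\setminus W$. We call it \emph{admissible} if:
\begin{itemize}
\item[(A1)] the action of $\Gamma$ extends to an action by homeomorphisms of $\overline W$;
\item[(A2)] $\rho(y_i,z_i)\to0$ whenever $t(y_i)\to\infty$ and $d(y_i,z_i)$ is bounded;
\item[(A3)] the inclusion of $W$ in $X\cup Z$ extends continuously to $\overline W$.
\end{itemize}
The compactification $W\cup Z$ is admissible. As $W$ is countable, $\dim\overline W=\dim B$.

\begin{prop}\label{core}
Let $\overline W$ be admissible, with $k=\dim B<\infty$. Let $R,L>0$, $M=L+\delta$ and $D=M+R+\delta+1$. There is $\Lambda>R+\delta$ with the following property. Call $y\in W$ \emph{shallow} if $t(y)\geq\Lambda$ and $y^*$ has depth at most $D$. One can allow each shallow point at least two colours in $\{0,\dots,k+1\}$, in such a way that
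\[ d(y_0^*,y_j^*)\leq M \]
for every $R$-chain $y_0,\dots,y_j$ of shallow points which have a common allowed colour and along which $t$ varies by at most $L$.
\end{prop}

\begin{proof}
Put $K=D+M+R+\delta$ and $S=\{g\in\Gamma: t(g)\leq K+D\}$. Partition $\Gamma$ into finitely many \emph{classes}, numbered $1,\dots,N$, so that distinct elements of any set $xS$ are in distinct classes. This is a proper colouring of a graph of bounded valence.

By (A3) and compactness there is $\epsilon_1>0$ such that, for $u,v\in W$ with $t(u)$ large enough,
\begin{equation}\label{visual}
\rho(u,v)\leq2\epsilon_1\ \Longrightarrow\ (u|v)_o>D+\delta.
\end{equation}
Suppose that $\epsilon_i$ is defined, with $i\leq N$. Using (A1), apply Theorem~\ref{ostrand} to get families $\cU_i^0,\dots,\cU_i^{k+1}$ in $\overline W$ such that $gU$ has $\rho$-diameter at most $\epsilon_i$ for every member $U$ and every $g\in S$. Then choose $0<\epsilon_{i+1}\leq\epsilon_i/6$ such that $\rho(gU,gU')>4\epsilon_{i+1}$ whenever $g\in S$ and $U,U'$ are distinct members of one family $\cU_i^\kappa$. Finally, by (A2), choose $\Lambda>R+\delta$ so large that, whenever $t(u)\geq\Lambda-K$, (\ref{visual}) holds and
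\begin{equation}\label{step}
d(u,v)\leq R\ \Longrightarrow\ \rho(u,v)\leq\epsilon_{N+1}.
\end{equation}

For each shallow $y$, choose $x(y)\in\Gamma$ within $D$ of $y^*$. The class of $y$ will mean the class $i$ of $x(y)$. We allow $y$ the colour $\kappa$ if $x(y)^{-1}y$ lies in a member of $\cU_i^\kappa$.

We prove the inequality by induction on $j$. Let $\kappa$ be the common colour. By the induction hypothesis and Lemma~\ref{back}, every $y_a^*$ with $a\leq j$ is within $M+R+\delta$ of $y_0^*$. Put $x=x(y_0)$ and $u_a=x^{-1}y_a$. Then $x(y_a)\in xS$ and $t(u_a)\geq\Lambda-K$. In particular, points of the chain that have the same class have the same $x(y_a)$. By (\ref{step}), $\rho(u_a,u_{a+1})\leq\epsilon_{N+1}$.

We claim that a run of consecutive $u_a$, all of class at least $i$, has $\rho$-diameter at most $2\epsilon_i$. For $i=N+1$ the run is empty. Assume the claim for $i+1$, and consider a run with classes at least $i$. We may suppose that it has points of class $i$. They all lie in sets $gU$ with $U\in\cU_i^\kappa$, for one $g\in S$. Two successive such points are at $\rho$-distance at most $2\epsilon_{i+1}+2\epsilon_{N+1}\leq4\epsilon_{i+1}$, so they lie in the same set $gU$. Every other point of the run is within $3\epsilon_{i+1}$ of one of them. The diameter is thus at most $\epsilon_i+6\epsilon_{i+1}\leq2\epsilon_i$, which proves the claim.

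For $i=1$ we get $\rho(u_0,u_j)\leq2\epsilon_1$. By (\ref{visual}), $(y_0|y_j)_x>D+\delta$, and so $(y_0|y_j)_{y_0^*}>\delta$. Lemma~\ref{back} gives $d(y_0^*,y_j^*)\leq L+\delta=M$.
\end{proof}

To treat spheres as well as the group, we need an estimate near the horoballs. Put $S_T=\{v\in V:|t(v)-T|\leq1\}$.

\begin{lemma}\label{cap}
For each $\Lambda$, the sets $S_T\cap\cN_\Lambda(\cH_Q)$ have asymptotic dimension at most $\ell$, uniformly in $T$ and $Q$.
\end{lemma}

\begin{proof}
Put $\tau=T-t_Q$. By (H1) and (H2), there is $C=C(\Lambda)$ such that our set lies in the $(\Lambda+1)$-neighbourhood of
\[ \Sigma=\{(z,s)\in V\cap\cH_Q:\ |2\max\{s,\log|z|\}-s-\tau|\leq C\}. \]
The levels $Q\times\{s\}$ have asymptotic dimension at most $\ell$ uniformly, as observed in \cite{MS}. Indeed, by (H1), an $(\ell,e^{s+r},C'e^{s+r})$-colouring of $(Q,d_Q)$ is an $(\ell,2r-c,2r+C'')$-colouring of that level, with $C''$ independent of $s$.

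For $r\geq0$, let $\Sigma_r$ be the part of $\Sigma$ where $\log|z|\leq s+r$. There $\tau-C-2r\leq s\leq\tau+C$, so the diameter of $\Sigma_r$ is bounded in terms of $r$ and $C$. Fix an integer $K\geq2C+2$. If $(z,s)$ and $(z',s')$ lie in $\Sigma\setminus\Sigma_r$ and $s'\geq s+K$, then $\log|z'|\geq\log|z|+1$. Hence $d_Q(z,z')\geq|z'|/2$, and by (H1) the two points are at least $2r-c-2$ apart. Apply part 2 of Lemma~\ref{union} to the levels of $\Sigma$ in each residue class modulo $K$, and then part 1 to the $K$ classes.
\end{proof}

\begin{prop}\label{upper}
\begin{enumerate}
\item If $B$ is the boundary of an admissible compactification of $\Gamma$, then $\asdim\Gamma\leq\max\{m,\dim B+1\}$.
\item One has $\ldim Z\leq\max\{\dim Z,\ell\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case let $n$ be the right-hand side, which we may suppose finite, and fix $R$. We construct an $(n,R,b)$-colouring of $Y=\Gamma$ in case 1, and of $Y=S_T$ in case 2, with $b$ independent of $T$. By Lemma~\ref{union} we may ignore the points with $t(y)<\Lambda$.

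In case 1, apply Proposition~\ref{core} with $L=(k+1)(R+1)$. Tile $\R$ by half-open intervals of length $R+1$, labelled cyclically by $0,\dots,k+1$. Give each shallow $y$ an allowed colour that differs from the label of $t(y)$. An $R$-chain of colour $\kappa$ cannot cross an interval labelled $\kappa$, so $t$ varies by at most $L$ along it. In case 2, apply Proposition~\ref{core} to $V\cup Z$ with $L=2$, and give each shallow point of $S_T$ an allowed colour other than $k+1$.

In both cases the colours used are at most $n$. Along a monochromatic $R$-chain of shallow points, the points $y^*$ stay within $M$ of each other. Such a chain has diameter at most $2\Lambda+M$.

Call the other points \emph{deep}. For deep $y$, the point $y^*$ lies in a unique $\cH_Q$, and $y\in Y\cap\cN_\Lambda(\cH_Q)$. These sets have asymptotic dimension at most $n$ uniformly. In case 1 this is because they lie in $\cN_{\Lambda+1}(Q)$, and in case 2 it is Lemma~\ref{cap}. Put $R'=2\Lambda+M+2R$, choose an $(n,R',b')$-colouring of each of these sets, and use it to colour the corresponding deep points.

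Consider a monochromatic $R$-chain in $Y$, and two successive deep points $y,z$ in it. Then $d(y,z)\leq R'$ and, by Lemma~\ref{back},
\[ d(y^*,z^*)\leq M+2(R+\delta)\leq 2D-1. \]
So all the deep points of the chain belong to the same $Q$, and they form a monochromatic $R'$-chain. The whole chain has diameter at most $b'+2R'$. This proves 1.

For 2, we pass from spheres to the boundary as in \cite{MS}. Take $R=c+2$, and give $\xi\in Z$ the colour of a point of $S_T$ within $1$ of $\gamma_\xi(T)$. Along a monochromatic sequence whose consecutive Gromov products are at least $T+c$, these points form an $R$-chain. Hence all Gromov products in the sequence are at least $T-b-c-2$. In a visual metric, this is a colouring with linear control at every small scale.
\end{proof}

\section{Proofs of Theorems \ref{group} and \ref{space}}

\begin{prop}\label{lower}
One has $\dim Z+1\leq\max\{\asdim\Gamma,m+1\}$.
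\end{prop}

\begin{proof}
Let $n$ be the right-hand side, supposed finite. Let $Y$ be the union of $\Gamma$ and of the vertical rays above the points $e_Q$. By part 2 of Lemma~\ref{union}, $\asdim Y\leq n$. Also $\asdim(Q\times\R)\leq m+1\leq n$.

For large $T$, put $K=Z\times[T,2T]$ and $\phi(\xi,t)=\gamma_\xi(t)$. Let $A$ be the set of $(\xi,t)\in K$ such that $\gamma_\xi(t)$ lies in some $\cH_Q$ at depth greater than $c$, with $u\geq r$ in the notation of (H4). Then $\phi(K\setminus A)\subset\cN_c(Y)$. To a point of $A$ we attach the coordinates $(\pi_Q(\xi),t)\in Q\times\R$. Only finitely many $Q$ occur. For each of them $r\leq2T$, so $\xi$ stays in a compact subset of $Z\setminus\{p_Q\}$. By (H3) and compactness there is therefore $\eta>0$ with the following property. Two $\eta$-close points of $K$ have images within $c$ of each other, and if both lie in $A$, they have the same $Q$ and coordinates within $c+1$.

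Colour $A$ through $(n,c+1,b_1)$-colourings of the spaces $Q\times\R$. By (H4), the image of a monochromatic $\eta$-chain in $A$ has diameter at most some $b_2$ depending only on $b_1$. Colour $K\setminus A$ by pulling back an $(n,b_2+2c,b_3)$-colouring of $\cN_c(Y)$. As in Lemma~\ref{union}, the image of any monochromatic $\eta$-chain in $K$ has diameter at most $b=b_3+2b_2+2c$, and $b$ does not depend on $T$.

Along such a chain, $t$ varies by at most $b$, and the Gromov products of the points $\xi$ are at least $T-b-c$. Rescaling $[T,2T]$ to $[0,1]$ and letting $T\to\infty$, we get $\dim(Z\times[0,1])\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Proposition~\ref{upper} with $B=Z$ gives $m\leq\asdim\Gamma\leq\max\{m,\dim Z+1\}$. This settles the case $m\geq\dim Z$. If $m<\dim Z$, Proposition~\ref{lower} gives $\asdim\Gamma\geq\dim Z+1$.
\end{proof}

\begin{prop}\label{lowerX}
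Every associated space $X'$ satisfies $\asdim X'\geq\dim Z+1$, and $\asdim X'\geq\asdim(P\times\R)$ for all $P\in\cG$. Bowditch's space satisfies $\asdim X\geq\ell+1$.
\end{prop}

\begin{proof}
The first inequality holds in any proper geodesic hyperbolic space with boundary $Z$ \cite[Proposition 6.5]{BL}.

For the second, let $n=\asdim X'$ and let $\gamma$ be a ray tending to the fixed point of $P$. The generators of $P$ move the points of $\gamma$ by at most some $C\geq1$. The function $\psi(s)=d(\gamma(s),\Gamma\gamma(0))$ tends to infinity. Given $r$, take an $(n,Cr,b)$-colouring of $X'$. Choose $\Delta>2r$ such that $\psi(s)>\psi(s')+b$ whenever $s\geq\Delta-r$ and $s'\leq r$. Let $w(s)$ be the distance from $s$ to $2\Delta\Z$, and give $(g,s)\in P\times\R$ the colour of $g\gamma(w(s))$. A monochromatic $r$-chain has an image of diameter at most $b$. It cannot contain both a point with $w\leq r$ and a point with $w\geq\Delta-r$, so $s$ varies by less than $2\Delta$ along it. By properness, $g$ also varies by a bounded amount.

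For the third, let $P$ be one of the chosen representatives. Take an $(n,2,b)$-colouring of $X$, and define $w$ with $\Delta=b+3$. For $j\in\mathbb N$, give $(g,s)$ the colour of the point $(g,j+w(e^{-j}s))$ of $\cH_P$. An $e^j$-chain is sent to a $2$-chain. If it is monochromatic, the depth varies by at most $b$, so $s$ varies by less than $2\Delta e^j$. By (H1), $g$ varies by at most $e^{j+\Delta+b+c}$. Thus $\lasdim(P\times\R)\leq n$. Finally, $\lasdim(P\times\R)=\lasdim P+1$ for finitely generated groups, by a theorem of Dranishnikov and Smith \cite{DS2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
The space $X$ is visual, meaning that it lies in a bounded neighbourhood of the union of the rays from $o$ (see \cite{MS}). By Buyalo's theorem \cite{Bu}, a visual hyperbolic space with $\ldim Z<\infty$ embeds quasi-isometrically in a product of $\ldim Z+1$ metric trees. A product of $n$ trees has asymptotic dimension at most $n$. With Propositions~\ref{lowerX} and~\ref{upper}, we get
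\[ \max\{\dim Z,\ell\}+1\leq\asdim X\leq\ldim Z+1\leq\max\{\dim Z,\ell\}+1.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{cohom}}

By an \emph{$E\mathcal Z$-structure} for $P$ we mean a proper contractible metric space $E$, with a proper cocompact isometric action of $P$, and a metrisable compactification $\overline E=E\cup\partial P$ such that:

$\star$ the action extends to $\overline E$;

$\star$ if a sequence in $E$ converges to a point of $\partial P$, then any sequence at bounded distance from it has the same limit;

$\star$ there is a homotopy $(\theta_s)_{s\in[0,1]}$ of $\overline E$ with $\theta_0=\mathrm{id}$ and $\theta_s(\overline E)\subset E$ for $s>0$.

\noindent This is the part of the equivariant form of Bestvina's definition \cite{Be} that we need. Torsion is allowed. We regard a group as mapped by an orbit map to any space on which it acts. The following remark will be used twice.

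\begin{lemma}\label{cont}
Let a finitely generated group $G$ act properly, cocompactly and isometrically on a proper contractible space $E$. Let $Y$ be metrisable, and let $\psi:Y\to G$ be a map such that each point has a neighbourhood whose image has diameter at most $C$. Then there is a continuous map $Y\to E$ whose distance from $\psi$ is bounded in terms of $C$ and the action.
\end{lemma}

\begin{proof}
A partition of unity gives a continuous map to the Rips complex of $G$ with parameter $2C$, at bounded distance from $\psi$. This complex is finite dimensional. It maps to $E$, one skeleton at a time, since each ball of $E$ contracts in a concentric ball of controlled radius.
\end{proof}

We first construct the boundary, following the idea of \cite{D}. Each coset $Q$ carries a copy $\overline E_Q=E_Q\cup\partial Q$ of the structure of its subgroup, and $\Gamma$ permutes these copies. By (H3) and Lemma~\ref{cont}, there are continuous maps
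\[ \tilde\pi_Q:(\Gamma\cup Z)\setminus\{p_Q\}\to E_Q \]
at distance at most $c'$ from $\pi_Q$, with $c'$ independent of $Q$. Use them to embed $\Gamma$ in $(\Gamma\cup Z)\times\prod_Q\overline E_Q$. Let $\overline\Gamma=\Gamma\cup B$ be the closure, with a metric $\rho$. We still write $\tilde\pi_Q:\overline\Gamma\to\overline E_Q$ for the coordinate maps.

By (H3), a sequence $y_i\in\Gamma$ converges to a point of $B$ if and only if it converges to some $\xi\in Z$ and, in the case $\xi=p_Q$, the points $\pi_Q(y_i)$ converge to a point of $\partial Q$. These data determine the limit. The criterion is invariant under $\Gamma$ and under bounded perturbations, so $\overline\Gamma$ is admissible. The fibre of $B\to Z$ over $p_Q$ is homeomorphic to $\partial Q$.

\begin{lemma}\label{collar}
There are a map $\Phi:B\times[0,\infty)\to\Gamma$ and a constant $C$ such that each point has a neighbourhood whose image has diameter at most $C$, and $\rho(\Phi(\beta,t),\beta)\to0$ uniformly in $\beta$ as $t\to\infty$.
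\end{lemma}

\begin{proof}
Let $P$ be one of the representatives. For $u\geq0$, let $K_u\subset E$ be the closed $c'$-neighbourhood of the ball of radius $e^u$ in $P$. The closure $\mathcal K$ of $\bigcup_u K_u\times\{u\}$ in $\overline E\times[0,\infty)$ misses $\partial P\times[0,\infty)$. Put
\[ \chi(z,u)=\min\{e^{-u},\operatorname{dist}((z,u),\mathcal K)\},\qquad \lambda(z,u)=\theta_{\chi(z,u)}(z). \]
Then $\lambda:\overline E\times[0,\infty)\to E$ is continuous, $\lambda(z,u)=z$ for $z\in K_u$, and $\lambda(\cdot,u)$ tends uniformly to the identity. Translating by $e_Q$, we obtain maps $\lambda_Q$ on the spaces $\overline E_Q\times[0,\infty)$.

Let $\beta\in B$ lie over $\xi\in Z$, and put $x=\gamma_\xi(t)$. If $x$ has depth at most $c$, let $\Phi(\beta,t)$ be a point of $\Gamma$ closest to $x$. Otherwise $x$ lies in some $\cH_Q$, and we let $\Phi(\beta,t)$ be a point of $Q$ closest to $\lambda_Q(\tilde\pi_Q(\beta),t-t_Q)$.

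If $x$ has depth at most $3c$, then $\Phi(\beta,t)$ is at bounded distance from $x$. To see this, we may suppose the depth greater than $c$ and use (H4). If $u\leq r$, then $u\leq4c$, and both points are near $e_Q$. If $u\geq r$, then $\lambda_Q(\cdot,u)$ fixes $\tilde\pi_Q(\beta)$, and both points are near $\pi_Q(\xi)$. Now $x$ moves by at most $c$ when $(\beta,t)$ varies in a small neighbourhood. The first assertion follows when $x$ has depth at most $2c$. At greater depth it follows from the continuity of $\lambda_Q$ and $\tilde\pi_Q$.

For the second assertion, let $\beta_i\to\beta$ and $t_i\to\infty$. We must show that $y_i=\Phi(\beta_i,t_i)$ tends to $\beta$. Let $\xi_i,\xi$ be the images in $Z$, and let $x_i=\gamma_{\xi_i}(t_i)$. We may pass to a subsequence and consider two cases.

Suppose that all the $x_i$ lie in one $\cH_Q$, at depth greater than $c$. In (H4) we have $r_i\geq u_i/2\to\infty$, so $\xi=p_Q$. The points $\lambda_Q(\tilde\pi_Q(\beta_i),u_i)$, and hence the points $y_i\in Q$, converge in $\overline E_Q$ to $\tilde\pi_Q(\beta)\in\partial Q$. Thus $y_i\to\beta$.

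Otherwise, either all the $x_i$ have depth at most $c$, and we put $g_i=y_i$, or they lie at greater depth in horoballs $\cH_{Q_i}$ with $t_{Q_i}\to\infty$, and we put $g_i=e_{Q_i}$. By (H2), both $\gamma_{y_i}$ and $\gamma_{\xi_i}$ pass within $c$ of $g_i$, and $t(g_i)\to\infty$. Hence $y_i\to\xi$ in $X\cup Z$. If $\xi=p_Q$, then (H5) shows that, for large $i$, $\xi_i\neq p_Q$ and $\pi_Q(y_i)$ is at bounded distance from $\tilde\pi_Q(\beta_i)$. So $\pi_Q(y_i)\to\tilde\pi_Q(\beta)$, and again $y_i\to\beta$.
\end{proof}

Mart\'{\i}nez-Pedroza and Przytycki \cite{MP} showed that a suitable Rips complex of the coned-off Cayley graph is a cocompact classifying space for the family of finite and parabolic subgroups. Its cell stabilisers are finite or belong to $\cG$. Under our hypothesis, the stabilisers have cocompact classifying spaces for proper actions, and hence so does $\Gamma$ \cite[Proposition 5.1]{LW}. We fix a contractible simplicial complex $\cE$ on which $\Gamma$ acts properly and cocompactly. Then $H^*(\Gamma;\Z\Gamma)=H^*_c(\cE)$ \cite[VIII.7]{Br}.

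\begin{prop}\label{dimB}
One has $\dim B+1\leq q(\Gamma)\leq\asdim\Gamma$.
\end{prop}

\begin{proof}
The second inequality is known (see \cite{Dr}). If $\asdim\Gamma=n$, map $\cE$ to the $n$-dimensional nerve of a uniformly bounded, locally finite open cover, and map the nerve back to $\cE$ as in Lemma~\ref{cont}. The composition is at bounded distance from the identity, hence properly homotopic to it. So $H_c^j(\cE)=0$ for $j>n$.

For the first, Lemmas~\ref{cont} and~\ref{collar} give a continuous map $\hat\Phi:B\times[0,\infty)\to\cE$ at bounded distance from $\Phi$. By (A2), the fibres of $\hat\Phi(\cdot,t)$ are uniformly small for large $t$. Hence $k=\dim B$ is at most $\dim\cE$, and is finite. We suppose that $H_c^j(\cE)=0$ for all $j>k$, and seek a contradiction.

We claim that there is $b$ such that, for every compact $C\subset\cE$, the map
\begin{equation}\label{zero}
H^{k+1}(\cE,\cE\setminus C)\to H^{k+1}(\cE,\cE\setminus\cN_b(C))
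\end{equation}
is zero. Let $\mathrm d$ be the coboundary on finitely supported simplicial cochains. By descending induction on $j>k$, we define homomorphisms $\sigma:C^j_c\to C^{j-1}_c$ with $\mathrm d\sigma+\sigma\mathrm d=\mathrm{id}$. We arrange that the pairs $(e,\sigma e)$, for $e$ dual to a simplex, form finitely many $\Gamma$-orbits. Given $\sigma$ in degree $j+1$, each $e-\sigma\mathrm de$ is a cocycle, and the pairs $(e,e-\sigma\mathrm de)$ form finitely many orbits. Choose a primitive for one pair in each orbit, and translate it to define $\sigma e$. Thus $\sigma$ enlarges supports by a bounded amount. A class on the left of (\ref{zero}) gives a cocycle supported on the simplices that meet $C$, and applying $\sigma$ gives a primitive. The claim follows.

By the theorems of Alexandroff and Hopf \cite[Chapter VIII]{HW}, there is a map $f$ from $B$ to the unit ball of $\R^k$ such that, with $A=\{|f|=1\}$, the generator of $H^k(\R^k,\R^k\setminus0)$ pulls back to a non-zero \v{C}ech class in $\check H^k(B,A)$. (For $k=0$, $A$ is empty.) Extend $f$ continuously to $\overline\Gamma$. Define $f':\cE\to\R^k$ on each vertex as the value of $f$ at a closest orbit point, and extend it affinely. By (A2) and Lemma~\ref{collar}, there is $T_0$ such that
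\[ |f'(z)-f(\beta)|<1\quad\text{whenever }t\geq T_0\text{ and }z\in\cN_b(\hat\Phi(\beta,t)). \]
Let $\nu$ be the distance to the base point of $\cE$. Choose $a$ with $\nu<a-b$ on $\hat\Phi(B\times\{T_0\})$, and then $T_1>T_0$ with $\nu>a+b$ on $\hat\Phi(B\times\{T_1\})$. Put
\[ F=(f',\nu-a),\qquad C=F^{-1}(0),\qquad J=[T_0,T_1],\qquad A'=(A\times J)\cup(B\times\partial J). \]
The set $C$ is compact, and $\hat\Phi(A')$ misses $\cN_b(C)$. By (\ref{zero}), the map
\[ F\circ\hat\Phi:(B\times J,A')\to(\R^{k+1},\R^{k+1}\setminus0) \]
is zero on cohomology in degree $k+1$. But the straight line homotopy, which is a homotopy of pairs, joins it to $(\beta,t)\mapsto(f(\beta),t-\frac{T_0+T_1}2)$. This last map is non-zero in degree $k+1$, since $\check H^{k+1}(B\times J,A')\cong\check H^k(B,A)$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohom}]
By Propositions~\ref{upper} and~\ref{dimB},
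\[ \asdim\Gamma\leq\max\{m,\dim B+1\}\leq\max\{m,q(\Gamma)\}\leq\asdim\Gamma.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}

We recall the argument for the following known fact.

\begin{lemma}\label{nil}
A finitely generated virtually nilpotent group $P$ of Hirsch length $n\geq1$ has a cocompact classifying space for proper actions, and an $E\mathcal Z$-structure with boundary $S^{n-1}$.
\end{lemma}

\begin{proof}
Modulo a finite kernel, $P$ is a cocompact lattice in $N\rtimes F$, where $N$ is a simply connected nilpotent Lie group of dimension $n$ and $F$ is a finite group of automorphisms \cite{De}. Then $N$ is the required classifying space. Identify $N$ with its Lie algebra, and write it as $\bigoplus V_j$, where $V_j$ is an $F$-invariant complement of the $(j+1)$-st term of the lower central series in the $j$-th. Using $F$-invariant Euclidean norms, put $\|v\|=\max_j|v_j|^{1/j}$. Let $D_r$ be multiplication by $r^j$ on $V_j$. Compactify $N$ to a closed ball by adding a copy of the sphere $\{\|v\|=1\}$, a divergent sequence having as its limit the limit of $D_{1/\|v\|}v$. Radial contraction gives $\theta_s$.

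The action of $F$ commutes with $D_r$, so it extends. For $g$ in a compact subset of $N$ and $\|v\|\geq1$, the Baker--Campbell--Hausdorff formula shows that the $V_j$-components of $g\cdot v-v$ and of $v\cdot g-v$ are $O(\|v\|^{j-1})$. The first estimate shows that left translations extend by the identity of the sphere. The second shows that sequences at bounded distance have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a finitely generated virtually nilpotent group, $\asdim$ and $\lasdim$ both equal the Hirsch length \cite{DS1,HP}. Hence $m=\ell=h$, and $\asdim(P\times\R)=h+1$ for some $P\in\cG$.

Bowditch's space $X$ has bounded geometry by \cite{DY}, so its boundary is doubling \cite{BS}. By Theorem~\ref{space}, $\asdim X=\ldim Z+1=n$. A visual hyperbolic space with doubling boundary $Z$ embeds quasi-isometrically in a product of $\ldim Z+1$ trivalent trees \cite{BDS}. By Proposition~\ref{lowerX}, every associated space has asymptotic dimension at least $n$, and so embeds in no product of fewer trees. This proves 1.

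By Lemma~\ref{nil}, Theorem~\ref{cohom} applies and gives $\asdim\Gamma=\max\{h,q(\Gamma)\}$. The boundary $B$ contains a sphere $\partial Q$ of dimension $h-1$, so $h\leq\dim B+1\leq q(\Gamma)$ by Proposition~\ref{dimB}. Thus $\asdim\Gamma=q(\Gamma)$. Finally, a torsion-free subgroup of finite index acts freely and cocompactly on $\cE$, so its cohomological dimension is $q(\Gamma)$ \cite[VIII.6.7]{Br}.
\end{proof}

\end{document}
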